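# Waldhausen K-theory is multiplicatively a Segal K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohmann and Osorno constructed a multiplicative map from Segal's to Waldhausen's K-theory and stated that it is an equivalence when cofibrations split. We prove a multiplicative comparison that is an equivalence for every Waldhausen category. It uses an explicit, strictly symmetric multifunctor from Waldhausen categories to symmetric monoidal categories, built from poset-filtered objects. A change of input is necessary: the original map can fail to be an equivalence even when all cofibrations split. We also show that the converse factorization exists up to coherent symmetry, but not strictly.

## 1. Introduction

We use the multicategories of [BO]. The objects of $\mathbf{SMC}$ are small strictly unital symmetric monoidal categories, and its operations are $k$-linear functors with invertible distributivity maps $\delta_i$. The objects of $\mathbf{Wald}$ are small Waldhausen categories with chosen wedges, and its operations are $k$-exact functors. As cells of $\mathbf{Wald}$ we take the natural weak equivalences, which are the transformations that act on K-theory.

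Unless stated otherwise, **multifunctors are strictly symmetric, and multifunctors and multinatural transformations are enriched**. Let $K_S$ and $K_W$ be the multifunctors to symmetric spectra of Elmendorf–Mandell [EM] and Blumberg–Mandell [BM]. Let $w\colon\mathbf{Wald}\to\mathbf{SMC}$ be the multifunctor $\mathcal C\mapsto(w\mathcal C,\vee)$.

### Previous results

- Bohmann and Osorno [BO, Theorem 9.1] lift Waldhausen's comparison map to a multinatural transformation $\phi\colon K_Sw\Rightarrow K_W$. Their Theorem 10.2 asserts that $\phi_{\mathcal C}$ is an equivalence if $\mathcal C$ has split cofibrations.
- Malkiewich and Merling [MM, Proposition 2.16], following Badzioch–Dorabiała, give a variant assuming functorial splittings and the extension axiom; see [CC, §2.2].
- Calle and Chan [CC] factor $K_S$ through $K_W$ as a functor, without multiplicative structure.
- Every connective spectrum is a Segal K-theory [T, Ma]. Mandell's inverse K-theory functor is a non-symmetric multifunctor [E, JY] and is pseudo symmetric [Y], but it is not symmetric [JY, Y].

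### New results

Let $\mathbf W$ be either of the following sub-multicategories of $\mathbf{Wald}$:

- **(a)** all Waldhausen categories and all multiexact functors, with natural isomorphisms as cells;
- **(b)** the Waldhausen categories whose weak equivalences satisfy two-out-of-three and are closed under retracts, with all multiexact functors and all natural weak equivalences.

**Theorem A.** *There is a multifunctor $R\colon\mathbf W\to\mathbf{SMC}$ and a zigzag of multinatural transformations*
$$K_S\circ R\;\simeq\;K_W$$
*whose components, at every $\mathcal C$, are weak equivalences in all positive levels.*

*This comparison extends $\phi$. There are multinatural transformations $w\xleftarrow{t}L\xrightarrow{j}R$, with every $t_{\mathcal C}$ a homotopy equivalence, such that the strictly commutative diagram (2) below identifies $K_S(j)K_S(t)^{-1}$ with $\phi$.*

**Theorem B.** *There is a Waldhausen category $\mathcal B$ in which the weak equivalences are the isomorphisms, every cofibration is isomorphic to an inclusion $X\to X\vee Y$, and*
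$$\pi_1K_S(w\mathcal B)=\mathbb Z/2,\qquad \pi_1K_W(\mathcal B)=0.$$

Thus [BO, Theorem 10.2] is false as stated. This does not affect the construction of $\phi$, which we use. Nor does it contradict Waldhausen's theorem in [W, §1.8], which passes to a colimit along suspension, or the variant in [MM].

Let $\mathbf{BE}$ be the Barratt–Eccles operad: $\mathbf{BE}(k)$ is the indiscrete groupoid on the total orders of $\{1,\dots,k\}$. Multifunctors out of $\mathbf{SMC}\times\mathbf{BE}$ encode symmetry up to coherent isomorphism; compare [Y, Mc].

**Theorem C.** *There is a multifunctor $\Gamma\colon\mathbf{SMC}\times\mathbf{BE}\to\mathbf{Wald}$ and a zigzag of multinatural stable equivalences $K_W\Gamma\simeq K_S\circ\mathrm{pr}$. No multifunctor $\Gamma'\colon\mathbf{SMC}\to\mathbf{Wald}$, even an unenriched one, satisfies $K_W(\Gamma'\mathcal A)\simeq K_S(\mathcal A)$ for all $\mathcal A$.*

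**Corollary D.** *For every small categorically enriched multicategory $\mathbf M$ and every $\mathcal A\colon\mathbf M\to\mathbf W$, the $\mathbf M$-algebras $K_W\mathcal A$ and $K_SR\mathcal A$ are equivalent. If $\mathbf M$ is enriched in groupoids and maps to $\mathbf{BE}$, then $K_S$ and $K_W$ produce exactly the same $\mathbf M$-algebras up to equivalence.*

The corollary follows by composing with $R$ and $\Gamma$. Its second sentence covers associative rings, their modules, spectral categories and $E_\infty$ rings ($\mathbf{BE}$-algebras), with no hypothesis on the Waldhausen categories.

Theorem A gives a zigzag rather than a single transformation, and it treats non-invertible cells only in case (b). Its proof follows the pattern of [W, §1.8], comparing constructions after applying $S_\bullet$. Poset-indexed filtrations also appear in Rognes's study of the iterated $S_\bullet$-construction [Ro].

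### Standard facts used

A functor is called a homotopy equivalence if it induces one on classifying spaces. We use the realization lemma and the standard properties of homotopy colimits [BK], together with the following results.

- $K_S$ and $K_W$ take values in connective spectra that are $\Omega$-spectra above level zero [EM, W].
- *Additivity* [W, 1.3.2 and 1.4.2]. A cofibration sequence of exact functors $F'\to F\to F''$, meaning an exact functor $\mathcal C\to S_2\mathcal C'$, gives $K_WF=K_WF'+K_WF''$ in the stable homotopy category.
- $K_S$ takes monoidal transformations to homotopies and pointwise sums of functors to sums of maps. One has $H_*(\Omega^\infty K_S\mathcal A)=H_*(B\mathcal A)[\pi_0^{-1}]$. A connected special $\Gamma$-space has underlying space equivalent to the loop space of its value on $S^1$ [Se, EM].

Some auxiliary categories below are only essentially small; their nerves may be formed in a larger universe. The categories $R\mathcal C$ and $L\mathcal C$ are small. Colimits are chosen so that the exact functors we construct preserve the chosen zero objects.

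## 2. Diagrams on finite posets

Let $P$ be a finite poset and $\mathcal C$ a Waldhausen category. A diagram $X\colon P\to\mathcal C$ is *cofibrant* if each $\partial_pX=\operatorname{colim}_{q<p}X_q$ exists and the latching map $\partial_pX\to X_p$ is a cofibration. Let $\mathcal C^P$ be the category of cofibrant diagrams. Its weak equivalences are objectwise. A map $X\to Y$ is a cofibration if every
$$\lambda_p\colon X_p\cup_{\partial_pX}\partial_pY\to Y_p$$
is a cofibration.

A *weight* is a functor $A$ from $P^{\rm op}$ to finite pointed sets. The weighted colimit $A\otimes X$ corepresents the functor sending $Z$ to the set of natural families of pointed maps $A(p)\to\mathcal C(X_p,Z)$. Colimits over down-sets, including $X_p$ and $\partial_pX$, are examples.

The next lemma is standard Reedy theory. We include the proof because $\mathcal C$ has only some colimits.

**Lemma 1.**

1. *For cofibrant $X$, the object $A\otimes X$ exists and is preserved by exact functors. If $A\subseteq B$ and $X\to Y$ is a cofibration, then $B\otimes X\cup_{A\otimes X}A\otimes Y\to B\otimes Y$ is a cofibration.*
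2. *$\mathcal C^P$ is a Waldhausen category, and each $A\otimes-$ is exact.*
3. *$(\mathcal C^P)^Q=\mathcal C^{P\times Q}$ as Waldhausen categories.*
4. *A $k$-exact functor $F\colon\prod\mathcal C_i\to\mathcal C$ induces a $k$-exact external product $\prod\mathcal C_i^{P_i}\to\mathcal C^{\prod P_i}$.*

*Proof.* (1) Let $p$ be maximal. By its universal property, $A\otimes X$ is obtained from the weighted colimit over $P\setminus\{p\}$ by a pushout along the cofibration
$$A(p)\wedge\partial_pX\to A(p)\wedge X_p.$$
Induction on $|P|$ gives existence and preservation by exact functors. With the gluing axiom, it also shows that $A\otimes-$ preserves weak equivalences.

Now consider extending compatible maps out of $B\otimes X$ and $A\otimes Y$ to $B\otimes Y$. Proceeding up the poset, this amounts to choosing one extension along $\lambda_p$ for each element of $B(p)\setminus A(p)$. So the map in (1) is a finite composite of pushouts of the $\lambda_p$. The case of the trivial subweight, treated first, shows that the pushout in the statement exists.

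(2) By (1), cofibrations are objectwise cofibrations. Pushouts along them therefore exist objectwise, and they commute with weighted colimits. The map $\lambda_p$ of a pushout is a pushout of $\lambda_p$. The map $\lambda_p$ of a composite is a pushout of the first $\lambda_p$ followed by the second. These observations give the cofibration axioms and exactness. Gluing holds objectwise.

(3) The elements strictly below $(p,q)$ form the union of the down-sets $\{\le p\}\times\{<q\}$ and $\{<p\}\times\{\le q\}$. Their intersection is $\{<p\}\times\{<q\}$. Hence the latching map at $(p,q)$ is the map $\lambda_p$ for $\partial_qX\to X_q$. By induction on $(p,q)$, these colimits exist under either cofibrancy condition, and the two conditions agree. Taking $Q=[1]$ identifies cofibrations in $\mathcal C^P$ with cofibrant diagrams on $P\times[1]$. So the cofibrations agree too.

(4) A cube is cubically cofibrant in the sense of [BO] exactly when it is a cofibrant diagram on $[1]^k$. Indeed, the colimit over a punctured face equals the colimit over the down-set it generates.

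Since $F$ preserves colimits over down-sets in each variable, the latching map of $F(X_1,\dots,X_k)$ at $(p_1,\dots,p_k)$ is the corner map of the cube obtained by applying $F$ to the $k$ latching maps. This is a cofibration by $k$-exactness. Replacing some of the $P_i$ by $P_i\times[1]$ and using (3) gives preservation of cofibrations and the cube condition. The remaining conditions hold objectwise. ∎

Let $P_+$ be the category enriched in pointed sets obtained from $P$ by adjoining a zero morphism between each ordered pair of objects. A *shape map* $f\colon P\to Q$ is an enriched functor $P_+\to Q_+$. Thus $f$ sends elements to elements, and sends each relation either to a relation or to zero. Finite posets and shape maps form a category $\mathcal P$.

Monotone maps are shape maps. A product of shape maps sends a relation to zero exactly when one of its factors does. A diagram $Y\colon Q\to\mathcal C$ is the same as an enriched functor on $Q_+$, so $Yf$ is a diagram on $P$.

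**Lemma 2.** *The formula $(f_!X)_q=Q_+(f-,q)\otimes X$ defines an exact functor $f_!\colon\mathcal C^P\to\mathcal C^Q$. Maps $f_!X\to Y$ correspond to maps $X\to Yf$. There are canonical isomorphisms $(gf)_!\cong g_!f_!$ and, for multiexact $F$,*
$$(f_1\times\dots\times f_k)_!F(X_1,\dots,X_k)\cong F(f_{1!}X_1,\dots,f_{k!}X_k).$$

*Proof.* The formula is the enriched left Kan extension, which gives the correspondence and the first isomorphism.

The weight $\operatorname{colim}_{q'<q}Q_+(f-,q')$ has value $S^0$ at $p$ if $f(p)<q$, and is trivial otherwise. It is therefore a subweight of $Q_+(f-,q)$, and its weighted colimit is $\partial_qf_!X$. Lemma 1(1) and (2) now give cofibrancy and exactness.

The weights for a product of shape maps are the smash products of the weights for the factors. The last isomorphism follows by applying Lemma 1(1) one variable at a time. ∎

Let $P^d$ be the set $P$ with the discrete order, and let $i\colon P^d\to P$ be the identity on elements. Then $(i_!X)_q=\bigvee_{p\le q}X_p$.

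Call a functor $H$ from Waldhausen categories to the stable homotopy category *additive* if $HF=HF'+HF''$ for every cofibration sequence of exact functors.

**Lemma 3.** *An additive functor $H$ sends $i_!\colon\mathcal C^{P^d}\to\mathcal C^P$ to an isomorphism.*

*Proof.* Additivity implies that $H$ kills zero functors, identifies isomorphic functors and takes wedges of functors to sums. It therefore preserves finite products.

Let $p$ be maximal. Let $sX$ agree with $X$ away from $p$ and have value $\partial_pX$ at $p$. Then $s\to\mathrm{id}\to\mathrm{id}/s$ is a cofibration sequence of exact endofunctors of $\mathcal C^P$. Indeed, for a cofibration $X\to Y$, the map $X\cup_{sX}sY\to Y$ is $\lambda_p$ at $p$ and an isomorphism elsewhere.

Define $\alpha\colon\mathcal C^P\to\mathcal C^{P\setminus\{p\}}\times\mathcal C$ by $\alpha X=(X|_{P\setminus\{p\}},\,X_p/\partial_pX)$. Let $\beta(X',Z)$ extend $X'$ by the value $\partial_pX'\vee Z$ at $p$. Then $\alpha\beta\cong\mathrm{id}$ and $\beta\alpha\cong s\vee(\mathrm{id}/s)$, so $H\alpha$ is invertible.

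By induction, $H$ inverts $X\mapsto(X_p/\partial_pX)_{p\in P}$. This functor is left inverse to $i_!$ up to isomorphism. ∎

For $\mathbf m=(m_1,\dots,m_n)$, let $S_{\mathbf m}\mathcal C$ be the iterated $S_\bullet$-construction. Let $N_{\mathbf m}\mathcal C=\overline{(\mathcal C,\vee)}(\mathbf m)$ be the category of sum systems [BO, §3]. Put $P_{\mathbf m}=\prod_r\{1<\dots<m_r\}$. Evaluation at singletons, and restriction to the entries $(0j_1,\dots,0j_n)$, give equivalences
$$N_{\mathbf m}\mathcal C\simeq\mathcal C^{P_{\mathbf m}^d},\qquad S_{\mathbf m}\mathcal C\simeq\mathcal C^{P_{\mathbf m}}.$$
The second forgets the chosen quotients; for $n>1$, use Lemma 1(3).

We give both categories the corresponding Waldhausen structures, which are the usual ones, and choose wedges in them. They lie in $\mathbf W$ if $\mathcal C$ does. Their simplicial, permutation and extension functors are exact. By Lemma 1(4), a $k$-exact functor induces $k$-exact functors on both constructions. By its definition in [BO, §9], the functor $\phi\colon N_{\mathbf m}\mathcal C\to S_{\mathbf m}\mathcal C$ corresponds to $i_!$.

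## 3. A symmetric monoidal category of filtered objects

Define $D\mathcal C$ as follows. Its objects are pairs $(P,X)$ with $X\in\mathcal C^P$. A morphism $(P,X)\to(Q,Y)$ consists of a shape map $f$ and a map $\xi\colon X\to Yf$ whose adjoint $f_!X\to Y$ is a weak equivalence. These morphisms compose by Lemma 2.

Disjoint union, chosen with $\varnothing$ as strict unit, makes $D\mathcal C$ symmetric monoidal. An exact functor acts by $DF(P,X)=(P,FX)$. The objects whose poset is a fixed one-point poset $\mathrm{pt}$ form a copy of $w\mathcal C$.

**Proposition 4.** *The functor $D(\mathcal C\times\mathcal C')\to D\mathcal C\times D\mathcal C'$ is a homotopy equivalence.*

*Proof.* Define a functor in the other direction by
$$((P,X),(P',X'))\mapsto\bigl(P\sqcup P',\ (X,*)\sqcup(*,X')\bigr).$$
The fold map $P\sqcup P\to P$ gives a natural transformation from one composite to the identity. The inclusions of $P$ and $P'$ in $P\sqcup P'$ give one from the identity to the other composite. ∎

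**Proposition 5.** *The functor $K_SD$ is additive.*

*Proof.* Let $F'\to F\to F''$ be a cofibration sequence of exact functors. For cofibrant $X$, the map $F'X\to FX$ is a cofibration of diagrams. Hence
$$\Theta(P,X)=(P\times[1],\ F'X\to FX)$$
defines a strong symmetric monoidal functor. On shape maps it is $f\mapsto f\times\mathrm{id}$.

Pushforward along the projection $P\times[1]\to P$ takes this diagram to $FX$. There is also a shape map $P\times[1]\to P\sqcup P$ that sends exactly the relations $(p,0)\le(p',1)$ to zero. Pushforward along it takes the diagram to $F'X\sqcup F''X$. Both statements follow from the universal property in Lemma 2.

Both shape maps are natural in $P\in\mathcal P$ and respect disjoint unions. We obtain monoidal natural transformations
$$DF\Longleftarrow\Theta\Longrightarrow DF'\sqcup DF''.$$
Applying $K_S$ proves the claim. ∎

**Proposition 6.** *The inclusion $|wS_\bullet\mathcal C|\to|D(S_\bullet\mathcal C)|$ is a weak equivalence.*

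*Proof.* Write $D\mathcal C/P$ for the comma category of the projection $D\mathcal C\to\mathcal P$ over $P$. Put
$$\Phi(P)=\bigl|[m]\mapsto B(D(S_m\mathcal C)/P)\bigr|.$$
For any functor, the homotopy colimit of its comma categories is naturally equivalent to its source. Hence $|D(S_\bullet\mathcal C)|\simeq\operatorname{hocolim}_{\mathcal P}\Phi$.

The inclusion $w(\mathcal C^P)\to D\mathcal C/P$ is natural in $\mathcal C$. It has the left adjoint $((Q,Y),f)\mapsto f_!Y$. Also $(S_m\mathcal C)^P=S_m(\mathcal C^P)$, by Lemma 1(3) and because quotients are objectwise. Therefore
$$|wS_\bullet(\mathcal C^P)|\xrightarrow{\ \simeq\ }\Phi(P).$$
Under these equivalences, $\Phi(P^d)\to\Phi(P)$ corresponds to $wS_\bullet(i_!)$ up to homotopy. The homotopy is induced by the unit $X\to(i_!X)i$, which is compatible with the simplicial operators. By additivity and Lemma 3, $\Phi(P^d)\to\Phi(P)$ is a weak equivalence.

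A shape map out of a discrete poset is just a function. Thus $P\mapsto P^d$ is right adjoint to the inclusion $\mathrm{Fin}\to\mathcal P$ of finite sets, with counit $i$. Right adjoints are homotopy final, and $\mathrm{Fin}$ has a terminal object. Consequently
$$\operatorname*{hocolim}_{\mathcal P}\Phi\xleftarrow{\ \simeq\ }\operatorname*{hocolim}_{P\in\mathcal P}\Phi(P^d)\xrightarrow{\ \simeq\ }\operatorname*{hocolim}_{\mathrm{Fin}}\Phi\simeq\Phi(\mathrm{pt}).$$
These maps commute with the inclusions of $\Phi(\mathrm{pt})\simeq|wS_\bullet\mathcal C|$, which proves the proposition. ∎

## 4. The strictly symmetric multifunctor

By Lemma 2, external products define functors $\prod D\mathcal C_i\to D\mathcal C$. They are not strictly symmetric, because $P\times Q\ne Q\times P$. To correct this, we name the elements of each poset by idempotents in $\mathcal C$.

### Frames

Define a preorder $\preceq$ on the objects of $\mathcal C\in\mathbf W$. In case (a), $X\preceq Y$ means that $X$ is a retract of $Y$. In case (b), take the preorder generated by retracts and by weak equivalences in either direction. Write $X\sim Y$ if $X\preceq Y\preceq X$. Call $X$ *negligible* if $X\preceq *$.

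In both cases the following hold.

- **(P1)** The preorder is directed, since $X,Y\preceq X\vee Y$.
- **(P2)** Multiexact functors are monotone in each variable. In particular, one negligible input gives a negligible output.
- **(P3)** A cell $F\Rightarrow F'$ of $\mathbf W$ gives $F(X_1,\dots,X_k)\sim F'(X_1,\dots,X_k)$.
- **(P4)** If $X$ is negligible, then $*\to X$ is a weak equivalence.

Property (P4) is the only use of the hypotheses in (b).

A *frame* on $(P,X)\in D\mathcal C$ consists of an object $W$ and split idempotents $(e_p)_{p\in P}$ of $W$, with images $U_p$, such that
$$e_pe_q=0\quad(p\ne q),\qquad X_p\preceq U_p,\qquad U_p\sim U_q\quad(p\le q).$$
The images are defined up to isomorphism and are not part of the data.

Let $\widetilde R\mathcal C$ be the category of framed objects $x=(P,X,W,e)$. A morphism $x\to x'$ is a morphism $(f,\xi)$ of $D\mathcal C$ such that $U_p\preceq U'_{f(p)}$ for all $p$. It includes no map $W\to W'$.

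**Definition.** $R\mathcal C$ is the full subcategory of $\widetilde R\mathcal C$ on the objects for which no $U_p$ is negligible, the underlying set of $P$ is a subset of $\operatorname{End}(W)$, and $e_p=p$.

There is a retraction $\nu\colon\widetilde R\mathcal C\to R\mathcal C$. It deletes each $p$ with $U_p$ negligible and renames each surviving $p$ as $e_p$. The renaming is injective because nonzero orthogonal idempotents are distinct.

The deleted elements form a union of components of $P$, on which $X$ is negligible. By (P4), inclusion of the surviving elements is a morphism $\varepsilon\colon\nu x\to x$. Every morphism $x\to x'$ sends surviving elements to surviving elements. Its composite with $\varepsilon$ therefore restricts to a morphism $\nu x\to\nu x'$. Thus $\nu$ is a functor and $\varepsilon$ is natural.

Define
$$x\oplus x'=\nu\bigl(P\sqcup P',\ X\sqcup X',\ W\vee W',\ (e_p\vee0,\ 0\vee e'_{p'})\bigr).$$
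Since $*$ is a strict unit for the chosen wedges, the object $\mathbf 0$ with $P=\varnothing$ and $W=*$ is a strict unit in $R\mathcal C$. The associator and symmetry are the canonical bijections of posets, with identity maps on diagram values. Hence $R\mathcal C\in\mathbf{SMC}$.

For a $k$-exact functor $F$, put
$$\widetilde F(x_1,\dots,x_k)=\Bigl(\prod P_i,\ F(X_1,\dots,X_k),\ F(W_1,\dots,W_k),\ \bigl(F(e_{p_1},\dots,e_{p_k})\bigr)\Bigr).$$
These idempotents are orthogonal, because $F$ sends any tuple containing a zero morphism to zero. Their images are $F(U_{p_1},\dots,U_{p_k})$. By Lemmas 1 and 2 and (P2), $\widetilde F$ is a functor on framed objects. Set
$$RF=\nu\widetilde F.$$
For $k=0$, this sends an object $X$ to $\nu(\mathrm{pt},X,X,\mathrm{id})$.

For a cell $\theta\colon F\Rightarrow F'$, define $R\theta$ by applying $\nu$ to the morphism with identity shape map and diagram components $\theta$. This is a morphism of framed objects by (P3).

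**Proposition 7.** *These formulas define a multifunctor $R\colon\mathbf W\to\mathbf{SMC}$.*

*Proof.* Let $\delta_i$ be the distributivity bijection for products and disjoint unions, restricted to surviving tuples, with identity maps on diagram values. It is a natural isomorphism.

In each coherence diagram for a $k$-linear functor, both paths give the same bijection on tuples and identities on diagram values. So the diagram commutes. If an input is $\mathbf 0$, the output has empty poset and frame object $F(\dots,*,\dots)=*$, so it equals $\mathbf 0$. The maps $\delta_i$ involving $\mathbf 0$ are identities. Thus $RF$ is $k$-linear.

The value of $\nu$ on objects and morphisms is unchanged by renaming the indexing posets. Moreover, (P2) gives
$$\nu\widetilde F(\nu x_1,\dots,\nu x_k)=\nu\widetilde F(x_1,\dots,x_k).\tag{1}$$

Permuting the inputs of $F$ together with the $x_i$ changes only the names of the elements of $\prod P_i$. The frame object, the idempotents and the diagram values are literally the same. Hence $R$ is strictly symmetric.

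Likewise, applying the tilde construction to a composite differs from composing the tilde constructions only by rebracketing tuples. By (1), $R$ strictly preserves composition. The distributivity maps of the two sides agree, since they give the same bijection on tuples. Identities are preserved because $\nu$ is a retraction.

Finally, $R\theta$ is the identity on surviving tuples and is $\theta$ on diagram values. It therefore commutes with the $\delta_i$, and its formation respects permutations and both compositions of cells. ∎

### Comparison with $w$ and $D$

Let $L\mathcal C$ have objects $(x,T,\kappa)$, where $x\in R\mathcal C$ has discrete poset, $T\in\mathcal C$, and the maps $\kappa_p\colon X_p\to T$ induce a weak equivalence $\bigvee_pX_p\to T$. Equivalently, $\kappa$ is a morphism $(P,X)\to(\mathrm{pt},T)$ in $D\mathcal C$. A morphism of $L\mathcal C$ is a morphism of $R\mathcal C$ together with a weak equivalence $T\to T'$, commuting with the maps $\kappa$.

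Sums, multiexact functors and cells act through $R$ on $x$ and through $w$ on $T$. For a sum, compose the maps $\kappa_p$ with the wedge inclusions. For a multiexact $F$, use the maps $F(\kappa_{p_1},\dots,\kappa_{p_k})$. These satisfy the weak equivalence condition, by taking the external product in $D$ and precomposing with $\varepsilon$.

The structural isomorphisms of $w$ are characterized by compatibility with wedge inclusions. Paired with those of $R$, they are therefore morphisms of $L$. All axioms can be checked in the two coordinates. We obtain a multifunctor $L$ and multinatural projections
$$w\xleftarrow{\ t\ }L\xrightarrow{\ j\ }R.$$

Let $O\mathcal C\subset\widetilde R\mathcal C$ be the full subcategory on the objects $x=(\mathrm{pt},X,W,\mathrm{id}_W)$. Map it to $L\mathcal C$ by $x\mapsto(\nu x,X,\varepsilon)$.

**Lemma 8.** *The following diagram commutes and is strictly natural for exact functors. Its horizontal arrows are homotopy equivalences, and so is $t$.*
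$$\begin{array}{ccccc}
w\mathcal C&\longleftarrow&O\mathcal C&\longrightarrow&L\mathcal C\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle j}\\
D\mathcal C&\longleftarrow&\widetilde R\mathcal C&\xrightarrow{\ \nu\ }&R\mathcal C
\end{array}$$

*Proof.* Commutativity is immediate, and naturality follows from (1). The transformation $\varepsilon$ shows that $\nu$ is a homotopy equivalence.

Fix $V\in\mathcal C$. In each category, consider the full subcategory in which all the objects $X_p$, $U_p$ and $T$ that occur are $\preceq V$. By (P1), each category is the directed union of these subcategories. It suffices to work with one $V$.

There, $\widetilde R\mathcal C\to D\mathcal C$ has a section: use the frame $W=\bigvee_PV$ with its standard idempotents. Identity maps of diagrams give a natural transformation from the identity to the resulting endofunctor of the source. So this functor is a homotopy equivalence. The same argument applies to $O\mathcal C\to w\mathcal C$.

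For $t$, take the section that sends $T$ to the image of $(\mathrm{pt},T,V,\mathrm{id})$ in $L\mathcal C$. The morphisms $(\nu\kappa,\mathrm{id}_T)$ give the required natural transformation. Finally, $O\mathcal C\to L\mathcal C$ is a homotopy equivalence by two-out-of-three. ∎

It follows that the forgetful functor $u\colon R\mathcal C\to D\mathcal C$ is a strong symmetric monoidal homotopy equivalence. For exact $F$, the map $\varepsilon$ is a monoidal transformation $u\circ RF\Rightarrow DF\circ u$. We can therefore transfer results from $D$ to $R$.

**Corollary 9.** *For every $\mathbf m$, evaluation at singletons is a homotopy equivalence*
$$R(N_{\mathbf m}\mathcal C)\to\prod_{p\in P_{\mathbf m}}R\mathcal C,$$
*and $R\phi\colon R(N_{\mathbf m}\mathcal C)\to R(S_{\mathbf m}\mathcal C)$ induces a stable equivalence on $K_S$.*

*Proof.* If $P_{\mathbf m}$ is empty, all these categories are trivial. Otherwise the statements for $D$ follow from Proposition 4, and from Proposition 5 with Lemma 3. Transfer them along $u$. ∎

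## 5. Proof of Theorem A

We work in the multicategory of $\mathcal E_*$-categories [BO, §5]. These are based categories $Z(\mathbf m)$, trivial when some $m_r=0$, with simplicial, permutation and extension functors. There is a multifunctor from $\mathcal E_*$-categories to symmetric spectra whose $n$th level is the diagonal nerve of $Z(\bullet,\dots,\bullet)$. It takes $\overline{\mathcal A}$ to $K_S\mathcal A$ and $wS\mathcal C$ to $K_W\mathcal C$.

Let $\overline{\mathcal A}^{\rm lax}$ be the version of $\overline{\mathcal A}$ in which the structure maps $\rho$ need not be invertible. This is the original construction of [EM], with associators inserted as in [BO]. It is a multifunctor by the same formulas [EM, Theorem 6.1; BO, §7]. Namely, a $k$-linear $F$ is applied objectwise to systems, and the new structure maps are $F(\dots,\rho,\dots)\circ\delta_i$.

In both versions, evaluation at singletons has a left adjoint. It sends a family to its system of iterated sums, and its counit is the iterated $\rho$. Hence the inclusion $a\colon\overline{\mathcal A}\to\overline{\mathcal A}^{\rm lax}$ is a homotopy equivalence at every $\mathbf m$.

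Let $G$ be $w$, $L$ or $R$. Applying $G$ to the multiexact functors at the end of Section 2 gives multifunctors $G(N-)$ and $G(S-)$ from $\mathbf W$ to $\mathcal E_*$-categories. The basepoint conditions hold because $G$ takes the one-object zero category to the trivial category, and because $k$-linear functors are strictly unital. By [BO, Theorem 9.1], $G\phi$ is multinatural.

**The transformation $b$.** We construct $b\colon G(N\mathcal C)\to\overline{G\mathcal C}^{\rm lax}$. For a tuple of subsets $I$, evaluation $\mathrm{ev}_I\colon N_{\mathbf m}\mathcal C\to\mathcal C$ is exact. Put
$$b(x)_I=G(\mathrm{ev}_I)(x).$$
Suppose $I$ is split into $I'$ and $I''$ in one slot. We must define $\rho\colon b(x)_{I'}\oplus b(x)_{I''}\to b(x)_I$.

- For $G=w$, use the structure map of the system $x$. Then $w(N\mathcal C)=\overline{w\mathcal C}$ and $b=a$.
- For $G=R$, take the fold map $P\sqcup P\to P$ with the summand inclusions $\mathrm{ev}_{I'}X_p\to\mathrm{ev}_IX_p\leftarrow\mathrm{ev}_{I''}X_p$, and apply $\nu$. The adjoint diagram map is an isomorphism. The frame condition holds because $\mathrm{ev}_{I'}U_p$ and $\mathrm{ev}_{I''}U_p$ are retracts of $\mathrm{ev}_IU_p$.
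- For $G=L$, use both maps.

If a slot of $I$ is empty, then $b(x)_I$ is the unit. The maps $\rho$ involving an empty subset are identities. For $R$, both paths in each remaining axiom for a system restrict, on each copy of $P$, to the identity shape map and the canonical summand inclusion. So the axioms hold for $R$, and coordinatewise for $L$.

Naturality in $x$ follows from naturality of the summand inclusions. Naturality in $\mathbf m$ holds because the structure functors reindex the systems on both sides in the same way.

For multinaturality, use the identity
$$\mathrm{ev}_{(I_1,\dots,I_k)}\circ NF=F\circ(\mathrm{ev}_{I_1},\dots,\mathrm{ev}_{I_k}).$$
Applying $G$ shows that the two systems being compared have the same entries, and the same holds for morphisms and cells. Their maps $\rho$ also agree. For $R$, both send each surviving tuple to itself, and both are given on diagrams by applying $F$ to a summand inclusion. For $w$ we have $b=a$, and $L$ follows coordinatewise.

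**The comparison.** We now have a strictly commutative diagram of multinatural transformations:
$$\begin{array}{ccccccc}
\overline{w\mathcal C}&\xrightarrow{a}&\overline{w\mathcal C}^{\rm lax}&\xleftarrow{b}&w(N\mathcal C)&\xrightarrow{\phi}&w(S\mathcal C)\\
\uparrow{\scriptstyle t}&&\uparrow{\scriptstyle t}&&\uparrow{\scriptstyle t}&&\uparrow{\scriptstyle t}\\
\overline{L\mathcal C}&\xrightarrow{a}&\overline{L\mathcal C}^{\rm lax}&\xleftarrow{b}&L(N\mathcal C)&\xrightarrow{L\phi}&L(S\mathcal C)\\
\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle j}\\
\overline{R\mathcal C}&\xrightarrow{a}&\overline{R\mathcal C}^{\rm lax}&\xleftarrow{b}&R(N\mathcal C)&\xrightarrow{R\phi}&R(S\mathcal C)
\end{array}\tag{2}$$
Pass to spectra and fix a level $n\ge1$.

*The arrows $a$, $b$ and $t$ are weak equivalences.* We have treated $a$, and Lemma 8 treats $t$. For the bottom $b$, compose with evaluation at singletons and use Corollary 9. The top $b$ equals $a$, and the middle $b$ follows by two-out-of-three.

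*The rightmost $j$ is a weak equivalence.* Proposition 6 and Lemma 8 show that $|L(S_\bullet\mathcal C')|\to|R(S_\bullet\mathcal C')|$ is a weak equivalence for every $\mathcal C'\in\mathbf W$. Take $\mathcal C'=S_{m_2,\dots,m_n}\mathcal C$ and realize in the other directions.

*The arrow $R\phi$ is a weak equivalence.* At level $n$ it is the realization of a map $\mathcal A_\bullet\to\mathcal A'_\bullet$ of simplicial symmetric monoidal categories, where
$$\mathcal A_q=R(N_{q,\dots,q}\mathcal C),\qquad\mathcal A'_q=R(S_{q,\dots,q}\mathcal C).$$
Both are trivial in degree zero, so their realizations are connected. Realizing the degreewise Segal constructions gives connected special $\Gamma$-spaces. Hence, naturally,
$$|\mathcal A_\bullet|\simeq\Omega\,\bigl|[q]\mapsto K_S(\mathcal A_q)_1\bigr|,$$
and similarly for $\mathcal A'_\bullet$. By Corollary 9, $K_S(\mathcal A_q)_1\to K_S(\mathcal A'_q)_1$ is a weak equivalence for each $q$. The realization lemma finishes this step.

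The bottom row and right column of (2) give the zigzag from $K_SR$ to $K_W$. Since $a=b$ in the top row, the diagram identifies $K_S(j)K_S(t)^{-1}$ with $\phi$. ∎

## 6. Proof of Theorem B

Let $\mathcal B$ be a skeleton of the opposite of the category of finite pointed sets of odd cardinality. Its coproduct is the cartesian product of sets. (The Segal K-theory of similar categories is studied in [BS].)

The weak equivalences are the isomorphisms. The cofibrations are the opposites of the pointed maps $E\to A$ whose fibres all have the same cardinality. Such a map is isomorphic over $A$ to a projection $A\times B\to A$, where $B$ is the fibre over the basepoint. These maps are closed under composition and pullback, and they include the isomorphisms and the maps to a point. Thus $\mathcal B$ is a Waldhausen category, and all its cofibrations are coproduct inclusions.

By the group completion theorem,
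$$\pi_1K_S(w\mathcal B)=\operatorname*{colim}_A H_1(\operatorname{Aut}A),$$
with transition maps induced by $\sigma\mapsto\sigma\times\mathrm{id}_B$. For $|A|\ge3$, the sign identifies $H_1(\operatorname{Aut}A)=H_1(\Sigma_{|A|-1})$ with $\mathbb Z/2$. Since $|B|$ is odd,
$$\operatorname{sgn}(\sigma\times\mathrm{id}_B)=\operatorname{sgn}(\sigma)^{|B|}=\operatorname{sgn}(\sigma).$$
So $\pi_1K_S(w\mathcal B)=\mathbb Z/2$, generated by any odd pointed permutation.

Take $|A|=|B|=3$. Let $\tau$ transpose two points of $A\times B$ that lie over the same non-basepoint of $A$. Then $\tau$ is an automorphism of the cofibration sequence $A\to A\times B\to B$ in $\mathcal B$, and it is the identity on both ends. Additivity gives
$$[\tau]=[\mathrm{id}_A]+[\mathrm{id}_B]=0\in\pi_1K_W(\mathcal B).$$
Since $\tau$ is odd, $\pi_1\phi$ is zero.

It remains to show that $\pi_1\phi$ is surjective. The map $wN_q\mathcal B\to wS_q\mathcal B$ is an isomorphism for $q\le1$. It is surjective on components for $q=2$, because cofibrations split. A map of bisimplicial sets that is $(2-q)$-connected in each degree $q$ has 2-connected realization [ERW, Lemma 2.4]. So $\pi_2|wN_\bullet\mathcal B|\to\pi_2|wS_\bullet\mathcal B|$ is surjective. This map is $\pi_1\phi$, and therefore $\pi_1K_W(\mathcal B)=0$. ∎

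## 7. Proof of Theorem C

The category $\Gamma\mathcal A$ below is a variant of the construction of Calle and Chan [CC]. The new assertions are its multiplicativity and the obstruction to strict symmetry.

**The category.** The objects of $\Gamma\mathcal A$ are finite lists of objects of $\mathcal A$. A morphism $(a_i)_{i\in I}\to(b_j)_{j\in J}$ assigns to each $i$ either the symbol $0$, or the following data up to bijection of $T_i$: a nonempty finite set $T_i$, a function $g_i\colon T_i\to J$, and a morphism
$$a_i\to\bigoplus_{s\in T_i}b_{g_i(s)}.$$
Composition is by substitution. A component of a composite is $0$ if any component used to form it is $0$. The empty list is a zero object, and concatenation is a coproduct, which we take as the chosen wedge.

The cofibrations are the coproduct inclusions, up to isomorphism. A morphism is a weak equivalence if it has no zero component and $\bigsqcup_iT_i\to J$ is bijective. An isomorphism has singleton sets $T_i$ inducing a bijection $I\to J$, so it is a weak equivalence. The bijectivity condition gives:

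> (†) A weak equivalence $x\vee y\to x'\vee y'$ that restricts to a weak equivalence $x\to x'$ is the wedge of that restriction with a weak equivalence $y\to y'$.

The pushout of $x\to x\vee y$ along $x\to z$ is $z\vee y$. Thus the cofibration axioms hold, and (†) gives gluing.

The functor $\phi\colon wN_m\Gamma\mathcal A\to wS_m\Gamma\mathcal A$ is essentially surjective because cofibrations split, and fully faithful by (†). Hence $\phi_{\Gamma\mathcal A}$ is an equivalence at level one, and therefore a stable equivalence.

**The multifunctor.** For a $k$-linear $F$, iterating the maps $\delta_i^{-1}$ gives an isomorphism
$$F\Bigl(\bigoplus_{T_1}b^1_{s_1},\dots,\bigoplus_{T_k}b^k_{s_k}\Bigr)\cong\bigoplus_{T_1\times\dots\times T_k}F(b^1_{s_1},\dots,b^k_{s_k}).\tag{3}$$
The three coherence axioms of [BO, Definition 7.1] make (3) compatible with iterated sums, compatible with bijections of the $T_i$, and independent of the order of distribution.

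Given $F$ and a total order on its inputs, send a $k$-tuple of lists to the list of all $F(a^1_{i_1},\dots,a^k_{i_k})$, in the corresponding lexicographic order. On components of morphisms, apply $F$ and then (3). The result is $0$ if any input component is $0$.

The properties of (3) make this a functor. It preserves weak equivalences, and it preserves the empty list and coproducts in each variable. The corner maps of a cube of coproduct inclusions are inclusions of sublists. So the functor is $k$-exact.

A cell acts by applying the given transformation to each entry and reordering the list. This is a natural weak equivalence. Lexicographic orders are compatible with permutations and with substitution of total orders. The isomorphisms (3) compose according to the definition of composition in $\mathbf{SMC}$. Hence $\Gamma$ is a multifunctor on $\mathbf{SMC}\times\mathbf{BE}$.

**The equivalence.** Let $J\mathcal A$ have objects $(x,c,\alpha)$, where $x$ is a list and $\alpha\colon c\cong\bigoplus x$ is an isomorphism in $\mathcal A$. Its morphisms are those of $w\Gamma\mathcal A$. Each induces a morphism between the objects $c$, by summing its components and conjugating with the maps $\alpha$.

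Let sums and multilinear functors act on both $x$ and $c$, using the associators and (3) to define the new $\alpha$. Then $J$ is a multifunctor with multinatural projections
$$w\Gamma\mathcal A\longleftarrow J\mathcal A\longrightarrow\mathcal A.$$
The first is an equivalence of categories.

On nonempty lists, $x\mapsto\bigoplus x$ has the left adjoint $a\mapsto(a)$. The empty list is an isolated object of $w\Gamma\mathcal A$. Therefore $H_*(BJ\mathcal A)\to H_*(B\mathcal A)$ is surjective, with kernel spanned by $[()]-[(\mathbf 0)]$, where $\mathbf 0$ is the unit of $\mathcal A$. This kernel is annihilated by $[(\mathbf 0)]$. By the group completion theorem, $K_SJ\mathcal A\to K_S\mathcal A$ is a stable equivalence. The required zigzag is
$$K_W\Gamma\xleftarrow{\ \phi\ }K_Sw\Gamma\longleftarrow K_SJ\longrightarrow K_S\circ\mathrm{pr}.$$

**The obstruction.** The discrete category $(\mathbb N,+)$ is a strictly commutative monoid in $\mathbf{SMC}$ under multiplication. So for any multifunctor $\Gamma'\colon\mathbf{SMC}\to\mathbf{Wald}$, the category $\Gamma'\mathbb N$ carries a unital biexact functor $\mu$ with $\mu(f,g)=\mu(g,f)$ for all morphisms $f,g$.

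Let $\iota_1,\iota_2$ and $\pi_1,\pi_2$ be the inclusions and projections of $X\vee Y$. Then
$$\mathrm{id}_{\mu(X,Y)}=\mu(\pi_1,\pi_2)\,\mu(\iota_1,\iota_2)=\mu(\pi_1,\pi_2)\,\mu(\iota_2,\iota_1)=\mu(0,0)=0.$$
Taking $X$ to be the unit of $\mu$ shows that every $Y$ is a zero object. Hence $K_W(\Gamma'\mathbb N)\simeq *$, whereas $\pi_0K_S(\mathbb N)=\mathbb Z$. ∎
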